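# A one-formula proof of the Bunte–Lapidoth task-encoding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunte and Lapidoth showed that Rényi entropy governs the moments of the number of tasks that share a fixed-length description. The hard step in their proof builds a partition recursively and then counts its blocks. We replace this step by the explicit encoder
$$f(i)=\min\bigl\{M,\ \lfloor w_1+\dots+w_i-\ln w_i\rfloor\bigr\},$$
which is verified in a few lines from $1+\ln t\le t$. This gives a self-contained proof of both their one-shot theorem and their entropy-rate theorem, with a better one-shot bound under a weaker hypothesis.

## 1. The theorems, earlier proofs, and what is new

Let $X$ have distribution $P$ on a set $\mathcal X$ of $N$ tasks. An *encoder* is a map $f:\mathcal X\to\{1,\dots,M\}$. Write $L(x)=|f^{-1}(f(x))|$ for the number of tasks with the same label as $x$, including tasks of probability zero.

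Throughout, $\log$ is the base-2 logarithm and $\ln$ is the natural logarithm. Fix $\rho>0$ and put
$$\alpha=\frac1{1+\rho},\qquad Z=\sum_xP(x)^\alpha,\qquad H=\frac{1+\rho}{\rho}\log Z .$$
Thus $H\ge0$ is the Rényi entropy of $X$ of order $\alpha$. We will use the identities $\alpha\rho=1-\alpha$ and $2^{\rho H}=Z^{1+\rho}$.

The main results of Bunte and Lapidoth [1, Theorems I.1 and I.2] are the following.

**Theorem A.**

1. Every encoder satisfies $\mathbb E[L(X)^\rho]\ge 2^{\rho(H-\log M)}$.
2. For every integer $M>\log N+2$, some encoder satisfies
$$\mathbb E[L(X)^\rho]<1+2^{\rho(H-\log\widetilde M)},\qquad \widetilde M=\frac{M-\log N-2}{4}.$$

**Theorem B.** Let $X_1,X_2,\dots$ be any source with finite alphabet $\mathcal X$, and let $H_n$ be the Rényi entropy of order $\alpha$ of $X^n=(X_1,\dots,X_n)$. Consider encoders of $\mathcal X^n$ with $\lfloor2^{nR}\rfloor$ labels.

1. If $R>\limsup H_n/n$, then $\mathbb E[L(X^n)^\rho]\to1$ for some sequence of encoders.
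2. If $R<\liminf H_n/n$, then $\mathbb E[L(X^n)^\rho]\to\infty$ for every sequence of encoders.

### Earlier proofs

The difficulty lies in Theorem A(2). In [1] and in the journal version [2], it rests on a Kraft-type proposition for partitions ([1, Proposition I.4], [2, Proposition III.2]). The proof in [1] has four stages:

- Build a partition by a greedy recursion.
- Express the number of blocks as a sum of reciprocals.
- Separate the blocks into regular and exceptional ones using an auxiliary parameter.
- Bound the regular blocks by the reciprocal sum, and the exceptional ones by a geometric-growth argument.

To my knowledge, this is the only published route to Theorem A(2). Bracher, Lapidoth and Pfister [4] invoke the same proposition for distributed task encoding. Kumar, Sunny, Thakre and Kumar [5] place the lower bound in a general framework and state the upper bound with the same constants.

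Bracher, Hof and Lapidoth [3] give another proof of Theorem B. They turn a guessing order into a two-part description and apply Arıkan's guessing bound [6]. Their construction loses a factor of order up to $\log N$ in the number of labels, so it does not give Theorem A(2).

### What is new

We use the conventions $1/0=-\ln0=\infty$ and $\lfloor\infty\rfloor=\lceil\infty\rceil=\infty$.

**Theorem 1.** Let $M>\ln N$ be an integer. Number the tasks so that $P(1)\ge\dots\ge P(N)$, and set
$$K=M-\ln N,\qquad w_i=\frac{K\,P(i)^\alpha}{Z},\qquad s_i=w_1+\dots+w_i-\ln w_i .$$
Then $f(i)=\min\{M,\lfloor s_i\rfloor\}$ is an encoder. It satisfies
$$L(x)\le\lceil1/w_x\rceil\quad\text{for every task }x,\tag{1}$$
and
$$\mathbb E[L(X)^\rho]<1+2^{\rho(H-\log(K/2))}.\tag{2}$$

Since $\ln N\le\log N$, the hypothesis is weaker than that of Theorem A(2), and $K/2>\widetilde M$. So Theorem 1 implies Theorem A(2).

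The new ingredient is the encoder, together with the proof of (1). It replaces all four stages above. There is no recursion, and no blocks are counted, because the formula has at most $M$ values by definition.

The remaining steps follow [1] and are proved again below. They are the choice of weights proportional to $P^\alpha$, the estimate for the ceiling, the Hölder argument (which goes back to [6]), and the passage from Theorem A to Theorem B. Encoding by cumulative sums of sorted weights goes back to Shannon [7].

## 2. The complete proof

### Proof of Theorem 1, and hence of Theorem A(2)

The inequality $1+\ln t\le t$ gives $s_i\ge w_i-\ln w_i\ge1$. So $f$ takes values in $\{1,\dots,M\}$.

Let $i\le j$ be the first and last tasks carrying a given label. We claim that $j-i<1/w_i$.

- If the label is $M$, then $M\le s_i\le K-\ln w_i$. Hence $1/w_i\ge N>j-i$.
- Otherwise $w_j>0$ and $\lfloor s_i\rfloor=\lfloor s_j\rfloor$, so $s_j-s_i<1$. Hence
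$$(j-i)\,w_j\ \le\ w_{i+1}+\dots+w_j\ <\ 1+\ln\frac{w_j}{w_i}\ \le\ \frac{w_j}{w_i},\tag{3}$$
and we divide by $w_j$.

Every task $x$ with this label therefore has $L(x)\le j-i+1\le\lceil1/w_i\rceil\le\lceil1/w_x\rceil$. This is (1).

For $t>0$ we have $\lceil t\rceil\le\max\{1,2t\}$, so $\lceil t\rceil^\rho<1+(2t)^\rho$. Thus (1) gives
$$\mathbb E[L(X)^\rho]<1+\Bigl(\frac{2Z}{K}\Bigr)^{\rho}\sum_xP(x)^{1-\alpha\rho}
=1+\Bigl(\frac2K\Bigr)^{\rho}Z^{1+\rho},\tag{4}$$
which is (2). ∎

### Proof of Theorem A(1)

Each label in use contributes exactly $1$ to $\sum_x1/L(x)$, so this sum is at most $M$. By Hölder's inequality,
$$Z=\sum_x\bigl(P(x)L(x)^\rho\bigr)^{\alpha}\Bigl(\frac1{L(x)}\Bigr)^{1-\alpha}
\le\bigl(\mathbb E[L(X)^\rho]\bigr)^{\alpha}M^{1-\alpha}.$$
Raising to the power $1+\rho$ gives $2^{\rho H}\le\mathbb E[L(X)^\rho]\,M^\rho$. ∎

### Proof of Theorem B

In case 1 we have $R>0$, so $K=\lfloor2^{nR}\rfloor-n\ln N\ge2^{nR-1}$ for all large $n$. Theorem 1, applied to $X^n$, gives encoders with
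$$1\le\mathbb E[L(X^n)^\rho]<1+2^{\rho(H_n-nR+2)}\longrightarrow1 .$$
In case 2, Theorem A(1) gives $\mathbb E[L(X^n)^\rho]\ge2^{\rho(H_n-nR)}\to\infty$. ∎

## 3. Complements

Nothing in this section is needed for the proof above.

### 3.1 Why the logarithm is there

Rounding the cumulative sum $w_1+\dots+w_i$ alone would give $j-i<1/w_j$. That bounds a class in terms of its lightest member, whereas (1) needs a bound in terms of its heaviest. The term $-\ln w_i$ advances the label whenever the weights fall, and (3) shows that this is enough to replace $w_j$ by $w_i$.

Once $w_i\le1/N$, a task tolerates a class of any size. This is why the correction costs only $\ln N$ labels.

### 3.2 A shortcut for Theorem B alone

If only Theorem B(1) is wanted, it suffices to round the logarithm of the rank. This replaces the two-part description of [3] by a single rounding. With the tasks sorted as before, put
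$$\varepsilon=(N+1)^{1/M}-1,\qquad f(i)=1+\lfloor\log_{1+\varepsilon}i\rfloor\in\{1,\dots,M\}.$$
The class of $i$ lies in an interval $[t,t+\varepsilon t)$ with $t\le i$, so $L(i)\le\lceil\varepsilon i\rceil$. As in [6], sorting gives $i\,P(i)^\alpha\le Z$. The calculation (4), with $\varepsilon$ in place of $1/K$, now yields
$$\mathbb E[L(X)^\rho]<1+(2\varepsilon)^\rho\,2^{\rho H}.$$
For $N^n$ tasks and $\lfloor2^{nR}\rfloor$ labels with $R>0$, we have $\varepsilon=O(n2^{-nR})$. Theorem B(1) follows.

### 3.3 Other weights: partitions and mismatch

The proof of (1) uses only that $w_1\ge\dots\ge w_N\ge0$ and $\sum_iw_i\le M-\ln N$. This has two consequences.

First, let $\lambda:\mathcal X\to\{1,2,\dots\}\cup\{\infty\}$ and take $w=1/\lambda$. For every positive integer
$$M\ge\sum_x\frac1{\lambda(x)}+\ln N,$$
we obtain a partition into at most $M$ classes with $L(x)\le\lambda(x)$ for all $x$.

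Second, design the encoder for a distribution $Q$ whose support contains that of $P$. The calculation (4) becomes
$$\mathbb E[L(X)^\rho]<1+\Bigl(\frac2K\Bigr)^\rho\Bigl(\sum_xQ(x)^\alpha\Bigr)^{\rho}\sum_{x:P(x)>0}P(x)Q(x)^{\alpha-1}.$$
By the definition of Sundaresan's divergence $\Delta_\alpha$ [8], the right side equals $1+2^{\rho(H+\Delta_\alpha(P\|Q)-\log(K/2))}$. This is the mismatch bound of [1, Section IV], again with $K/2$ in place of $\widetilde M$.

### 3.4 Any number of labels

Rounding on a coarser grid removes the hypothesis on $M$.

**Proposition 2.** For every distribution $q$ on $N$ tasks and every integer $M\ge1$, some encoder satisfies
$$L(x)\le\Bigl\lceil\frac{N^{1/M}}{M\,q(x)}\Bigr\rceil\quad\text{for all }x.\tag{5}$$
For each $M$, there are infinitely many $N$ for which this becomes false if $N^{1/M}$ is replaced by $N^{1/M}-1$.

*Proof.* Put $b=N^{1/M}$ and $w_i=Mq(i)$, with the tasks sorted by decreasing weight. Define $s_i$ as before, and let
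$$f(i)=\min\Bigl\{M,\ 1+\Bigl\lfloor\frac{s_i-1}{1+\ln b}\Bigr\rfloor\Bigr\}.$$
Let $i\le j$ be the first and last tasks with a given label. As before, it suffices to show that $j-i<b/w_i$.

If the label is $M$, then $M+(M-1)\ln b\le s_i\le M-\ln w_i$, so $b/w_i\ge b^M=N>j-i$. Otherwise $w_j>0$ and $s_j-s_i<1+\ln b$, so
$$(j-i)w_j<1+\ln\frac{b\,w_j}{w_i}\le\frac{b\,w_j}{w_i}.$$
This proves (5).

For the second assertion, take an integer $r\ge2$ and $N=1+r+\dots+r^M$. Then $N\le(r+1)^M$, so $N^{1/M}-1\le r$. Split the tasks into groups $G_0,\dots,G_M$ with $|G_k|=r^k$. Let $q=1/(Mr^k)$ on $G_k$ for $k<M$, and $q=0$ on $G_M$. The strengthened bound would give an encoder with $L\le r^{k+1}$ on $G_k$ for all $k<M$.

We show by induction that its $k$-th smallest nonempty class has size at most $r^k$. The $k-1$ preceding classes hold at most $r+\dots+r^{k-1}$ tasks, so they miss some task of $G_0\cup\dots\cup G_{k-1}$. That task's class has size at most $r^k$, which completes the induction. Hence the classes hold at most $r+\dots+r^M=N-1$ tasks in total, a contradiction. ∎

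Taking $q=P^\alpha/Z$ and repeating (4) gives, for **every** $M\ge1$,
$$\Bigl(\frac{2^H}{M}\Bigr)^{\rho}\ \le\ \min_f\mathbb E[L(X)^\rho]\ <\ 1+\Bigl(2N^{1/M}\,\frac{2^H}{M}\Bigr)^{\rho}.$$
In particular, $\widetilde M$ in Theorem A(2) can be replaced by $M/4$ whenever $M\ge\log N$. The sharpness assertion of Proposition 2 concerns the pointwise bound (5); we do not claim that the moment bound is optimal.
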